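\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
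\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title[Classical limits and fusion products]{Classical limits and fusion products beyond Kirillov--Reshetikhin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naoi proved that the classical limit of a tensor product of Kirillov--Reshetikhin modules is a fusion product.
We extend his theorem, in all untwisted types, by allowing one further factor, which may be any $\ell$-highest weight module
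satisfying a bound on its level.
We show that the bound cannot be omitted and that a second such factor cannot be allowed, even for simple modules.
We also disprove the Feigin--Loktev conjecture: in type $D_4$, a fusion product of four simple modules depends on its parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra and $U_q(\bL\fg)$ its quantum loop algebra.
Putting $q=1$ in a finite-dimensional $\ell$-highest weight $U_q(\bL\fg)$-module $V$ gives the \textit{classical limit} of $V$.
We call $V$ \textit{centred} if all its spectral parameters tend to $1$.
A translation of the loop variable then turns the classical limit into a cyclic module $V_\loc$ over the current algebra $\fg[t]$,
supported at $t=0$. This module is often graded, and is then known as the \textit{graded limit}.
Such limits are a basic tool for computing characters; see the survey \cite{BCKV}.

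The passage from $V$ to $V_\loc$ does not preserve tensor products.
Many examples suggest that it turns them into the \textit{fusion products} of Feigin and Loktev \cite{FL}:
\begin{equation}\label{eq:rule}
 (V_1\otimes\cdots\otimes V_p)_\loc\cong (V_1)_\loc*\cdots*(V_p)_\loc .
\end{equation}
Naoi \cite{Na} proved \eqref{eq:rule} for every $\ell$-highest weight tensor product of Kirillov--Reshetikhin (KR) modules.
Our aim is to extend his theorem to tensor products with one arbitrary factor, and to show that \eqref{eq:rule} is false in general.

Let $W^{i,\ell}_q(a)$ be a centred KR module and $W^{i,\ell}$ its graded limit.
Its \textit{level} is the rational number $\ell/r_i$, where $r_i\in\{1,2,3\}$ is the ratio of the squared lengths of the highest root $\theta$
and the simple root $\alpha_i$.
We call a $\fg[t]$-module \textit{$\kappa$-bounded} if it is filtered by Demazure modules of level at most $\kappa$ and simple modules
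$V(\mu)$ with $\langle h_\theta,\mu\rangle\le\kappa+1$.
The main result is the following (Theorem \ref{Thm:Main}).

\begin{ThmA}
 Let $V$ be a centred $\ell$-highest weight module such that $V_\loc$ is $\kappa$-bounded, and let $W_q^{i_k,\ell_k}(a_k)$ $(1\le k\le p)$
 be centred KR modules of levels at least $\kappa$.
 Assume that the tensor product $X$ of these $p+1$ modules, in some order, is $\ell$-highest weight.
 Then $X_\loc$ depends only on $V_\loc$ and the pairs $(i_k,\ell_k)$. If $V_\loc$ is graded, then
 \[ X_\loc\cong V_\loc*W^{i_1,\ell_1}*\cdots*W^{i_p,\ell_p} \]
 for every choice of the parameters of the fusion product.
\end{ThmA}

If $V$ has highest weight $\lambda$, then $V_\loc$ is $\kappa$-bounded as soon as $\kappa\ge\langle h_\theta,\lambda\rangle-1$.
Thus the theorem applies to every centred $V$, simple or not. The closest earlier results are these.
\begin{itemize}
 \item The case of trivial $V$ is Naoi's theorem \cite{Na}.
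 \item In type $A$, Brito, Chari and Moura \cite{BCM} treat certain tensor products of prime modules whose limits are Demazure modules of level two.
 \item On the side of $\fg[t]$ alone, the fusion product of a Demazure module with KR modules of integral and sufficiently large levels is known.
  See \cite{Ve,CSVW} for equal levels and Dumanski \cite{Du} for arbitrary ones.
\end{itemize}

We prove Theorem A by identifying both sides with a module given by generators and relations.
For a highest weight $\fg[t]$-module $M$, we obtain $T_{i,\ell}(M)$ by replacing $f_i\otimes t^k$ with $f_i\otimes t^{k+1}$ in all relations of $M$,
adding $\ell\varpi_i$ to the highest weight, and imposing integrability.
For the fusion product the result is as follows (Theorem \ref{Thm:current}).

\begin{ThmB}
 Let $\ell_1/r_{i_1}\ge\cdots\ge\ell_p/r_{i_p}\ge\kappa$, and let $M$ be a graded $\kappa$-bounded highest weight module. Then
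 \[ M*W^{i_1,\ell_1}*\cdots*W^{i_p,\ell_p}\cong T_{i_1,\ell_1}\cdots T_{i_p,\ell_p}(M). \]
\end{ThmB}

For $\fsl_2$ the functors $T_{i,\ell}$, and Theorem B for trivial $M$, are due to Feigin and Loktev \cite[Theorem 2.5]{FL}.
The essential point is an upper bound for the dimension of the right-hand side.
Like \cite{Du}, we work on convolution varieties. To handle fractional levels we use $\Q$-divisors and the Kawamata--Viehweg vanishing theorem.

One would like to have \eqref{eq:rule} for all simple modules, or at least Theorem A without the bound.
Both statements are false (Theorem \ref{Thm:spectral}). Write $\tau_a^*V$ for the spectral shift of $V$ by $a$.

\begin{ThmC}
 In each of the following cases there are simple centred modules $V$ and $V'$ such that, for all $n\in\Z$ outside a finite set,
 the modules $V\otimes\tau_{q^n}^*V'$ are simple and have pairwise non-isomorphic limits.\\
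 {\normalfont(i)} $\fg=\fsl_3$, and $V_\loc\cong V'_\loc$ is the adjoint representation.\\
 {\normalfont(ii)} $\fg$ is of type $D_4$, and $V'$ is a KR module.
\end{ThmC}

The limit of $\tau_{q^n}^*V'$ does not depend on $n$. So no operation on the limits of the factors can compute the limit of a tensor product in general.

The right-hand side of \eqref{eq:rule} is not well defined in general either.
Feigin and Loktev conjectured that the fusion product is independent of its parameters and associative \cite[Conjecture 1.8]{FL}.
Both assertions are listed as open in \cite{Du,KM}. We disprove them (Theorem \ref{Thm:FL}).

\begin{ThmD}
 Let $\fg$ be of type $D_4$, with trivalent node $2$. The fusion product
 \[ V(\varpi_2)*V(\varpi_3+\varpi_4)*V(\varpi_1+\varpi_4)*V(\varpi_1+\varpi_3) \]
 determines its four parameters up to an affine transformation.
 If each factor is taken twice, even the graded character depends on the parameters.
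\end{ThmD}

We do not claim that the bound in Theorem A is optimal for each individual $V$.
Our examples also leave open the Feigin--Loktev conjecture for simple modules in type $A$.

Section \ref{Section:Prelim} fixes notation.
In Section \ref{Section:Main} we reduce Theorems A and B to a dimension estimate, which is proved in Section \ref{Section:dim}.
Theorems C and D are proved in Sections \ref{Section:spectral} and \ref{Section:FL}.

\section{Preliminaries}\label{Section:Prelim}

\subsection{Lie algebras}

Write $\fg=\fn_+\oplus\fh\oplus\fn_-$ and $\fb=\fh\oplus\fn_+$.
Let $\alpha_i$, $h_i$, $\varpi_i$, $\varpi_i^\vee$ ($i\in I$) be the simple roots, simple coroots, fundamental weights and fundamental coweights.
Let $(c_{ij})$ be the Cartan matrix, $Q^+=\sum_i\Z_{\ge0}\alpha_i$, and $w_0$ the longest element of the Weyl group.
For a positive root $\alpha$ let $h_\alpha$ be its coroot, fix $0\ne f_\alpha\in\fg_{-\alpha}$, and put $f_i=f_{\alpha_i}$.
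We normalize the invariant form by $(\theta,\theta)=2$ and put $r_i=2/(\alpha_i,\alpha_i)$. The form identifies $\varpi_i^\vee$ with $r_i\varpi_i$.

Let $\widehat\fg$ be the affine Lie algebra without degree operator, a central extension of $\bL\fg=\fg\otimes\C[t,t^{-1}]$.
Let $\widehat\fb$ be its Borel subalgebra, $\Lambda_0$ its basic weight, and $\widehat\rho$ the sum of its fundamental weights.
Weights of $\fg$ are regarded as weights of level zero.

\subsection{Current algebra modules and fusion products}

Let $\mC$ be the category of finite-dimensional $\fg[t]$-modules killed by $t^N\fg[t]$ for some $N$.
Its simple objects are the simple $\fg$-modules $V(\mu)$, with $t\fg[t]$ acting by zero.
A finite-dimensional $\fg[t]$-module $M$ is a \textit{highest weight module} of weight $\lambda$ if it is generated by a vector $m$ with
\begin{equation}\label{eq:hw}
 \fn_+[t]m=0,\qquad (h\otimes t^k)m=\delta_{k0}\langle h,\lambda\rangle m\quad(h\in\fh,\ k\ge0).
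\end{equation}
Then $M=U^-m$, where $U^-=U(\fn_-[t])$. We write $\Ann M$ for the annihilator of $m$ in $U^-$.
Two highest weight modules of weight $\lambda$ are isomorphic if and only if these left ideals coincide.

The \textit{local Weyl module} $W(\lambda)$ is defined by \eqref{eq:hw} and $f_j^{\langle h_j,\lambda\rangle+1}m=0$ ($j\in I$).
It is finite-dimensional and graded \cite{CP}, so all highest weight modules belong to $\mC$.
The module $W^{i,\ell}$ is the quotient of $W(\ell\varpi_i)$ by the relation $(f_i\otimes t)m=0$.

Consider an integrable $\widehat\fg$-module with highest weight $\Lambda$ of level $k\ge0$, and an extremal vector $v_{w\Lambda}$ in it.
If $U(\widehat\fb)v_{w\Lambda}$ is $\fg$-stable, it is an object of $\mC$, called a \textit{Demazure module of level $k$}.

\begin{Def}
 Let $\kappa\in\Q_{\ge0}$. A module in $\mC$ is \textit{$\kappa$-bounded} if it has a filtration in which every subquotient is either
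 a Demazure module of level at most $\kappa$, or a simple module $V(\mu)$ with $\langle h_\theta,\mu\rangle\le\kappa+1$.
\end{Def}

Let $\varphi_z$ be the automorphism $x\otimes g(t)\mapsto x\otimes g(t+z)$ of $\fg[t]$.
For graded highest weight modules $M_k$ with generators $m_k$, and distinct $z_k\in\C$, the module $\bigotimes_k\varphi_{z_k}^*M_k$ is generated by
$m=\bigotimes_km_k$ \cite[Proposition 1.4]{FL}.
Let $F_n$ be the span of the vectors $um$ with $u\in U^-$ of degree at most $n$ in $t$.
The associated graded module is the \textit{fusion product} $M_1*\cdots*M_p$ with parameters $z_k$.
It is a highest weight module, and is unchanged by an affine transformation of the parameters.

\subsection{Quantum loop algebras and classical limits}

We follow the conventions of \cite[Section 2]{Na}.
The algebra $U_q=U_q(\bL\fg)$ over $\C(q)$ has Drinfeld generators $x_{j,k}^\pm$, $k_j^{\pm1}$, $h_{j,m}$, which satisfy
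$[h_{i,m},x^-_{j,k}]=-\frac1m[mc_{ij}]_{q_i}x^-_{j,k+m}$.
The spectral shift $\tau_a$ is the automorphism $x^\pm_{j,k}\mapsto a^kx^\pm_{j,k}$.
All $U_q$-modules are finite-dimensional and of type $1$.
Modulo $\sum_{i,k}U_q\otimes U_qx_{i,k}^+$, the coproduct satisfies
\begin{equation}\label{eq:coproduct}
 \begin{gathered}
 \Delta(x^-_{j,0})\equiv x^-_{j,0}\otimes k_j^{-1}+1\otimes x^-_{j,0},\qquad
 \Delta(x^-_{j,1})\equiv x^-_{j,1}\otimes k_j+1\otimes x^-_{j,1},\\
 \Delta(h_{j,\pm1})\equiv h_{j,\pm1}\otimes1+1\otimes h_{j,\pm1};
 \end{gathered}
\end{equation}
see \cite{Da} and \cite[Section 2]{He}.
A tensor product of $\ell$-highest weight vectors is again such a vector, and the Drinfeld polynomials multiply.

We use the following standard facts about $R$-matrices (see \cite[Section 2]{KKOP} and \cite{Ch2}).
For modules $V,V'$ and an indeterminate $s$, the universal $R$-matrix gives an isomorphism
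\begin{equation}\label{eq:R}
 V\otimes\tau_s^*V'\cong\tau_s^*V'\otimes V\quad\text{over }\C(q)((s)).
\end{equation}
If $V$ and $V'$ are simple, then $V\otimes\tau_a^*V'$ is simple for all but finitely many $a$.
Every tensor product of fundamental modules becomes $\ell$-highest weight after a suitable reordering.

Let $\mA\subset\C(q)$ be the local ring at $q=1$.
For an $\mA$-algebra $R$, let $U_R$ and $U_R^-$ be the scalar extensions to $R$ of the $\mA$-subalgebras generated by all $x^\pm_{j,k},k_j^{\pm1}$
and by all $x^-_{j,k}$, respectively.
An $\ell$-highest weight module $V=U_qv$ is \textit{centred} if its Drinfeld polynomials are products of factors $1-au$ with $a\in1+(q-1)\mA$.
We recall three facts from \cite[Lemmas 2.5, 2.6 and Proposition 2.8]{Na}.
\begin{itemize}
 \item $U_\mA$ is stable under the coproduct.
 \item For centred $V$, the module $L(V)=U_\mA v=U_\mA^-v$ is an $\mA$-lattice of $V$.
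  Its reduction $\ol V$ modulo $q-1$ is an $\bL\fg$-module, on which $x^-_{j,k}$ acts as $f_j\otimes t^k$.
  Hence $V_\loc=\varphi_{-1}^*\ol V$ is a highest weight $\fg[t]$-module of dimension $\dim V$.
 \item A centred KR module satisfies $W_q^{i,\ell}(a)_\loc\cong W^{i,\ell}$.
\end{itemize}

\subsection{Symmetric polynomials}\label{Subsection:sym}

For $\gamma=\sum_jm_j\alpha_j\in Q^+$, let $S_\gamma$ be the algebra of polynomials in the variables $y_{j,n}$ ($j\in I$, $1\le n\le m_j$)
which are symmetric in $n$ for each $j$.
It acts on the part of weight $-\gamma$ of $U_R^-$ as follows.
In a monomial in the $x^-_{j,k}$, the variable $y_{j,n}$ raises the second index of the $n$-th factor whose first index is $j$.

This action is well defined. Indeed, the matrix $(\frac1m[mc_{ij}]_{q_i})$ is invertible over $\mA$.
So the power sum $\sum_ny_{j,n}^m$ acts as the commutator with an $\mA$-linear combination of the $h_{i,m}$, and the power sums generate $S_\gamma$.
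It follows also that $S_\gamma$ preserves the annihilator of an $\ell$-highest weight vector.
Thus it acts on the weight space $V_{\lambda-\gamma}$ of an $\ell$-highest weight module of weight $\lambda$.
The same holds for $U^-$ and $\fg[t]$-modules, with the power sums acting as $-\ad(\varpi_j^\vee\otimes t^m)$.

For a scalar $b$ and $u$ of weight $-\gamma$, put
\[ \sigma_{i,b}(u)=\prod_{n=1}^{m_i}(y_{i,n}-b)\cdot u. \]
This replaces each $x^-_{i,k}$ by $x^-_{i,k+1}-bx^-_{i,k}$, or each $f_i\otimes t^k$ by $f_i\otimes(t-b)t^k$.
It is a form of the shift homomorphism of \cite{FT}.

\section{Main theorem}\label{Section:Main}

\subsection{Statement of the main theorem}

Let $\sigma_i$ be the automorphism of $\bL\fg$ which multiplies $\fg_\beta\otimes\C[t,t^{-1}]$ by $t^{-\langle\varpi_i^\vee,\beta\rangle}$
for each root $\beta$, and fixes $\bL\fh$. On $U^-$ it agrees with $\sigma_{i,0}$. Put
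\[ \fa_i=\fg[t]\cap\sigma_i(\fg[t])=\sigma_i(\fn_-[t])\oplus\fb[t]. \]
Let $\chi_i$ be the character of $\fa_i$ which is $\varpi_i$ on $\fh$ and vanishes on $t\fh[t]$ and on all root vectors.
For $M\in\mC$, let $M\langle i,\ell\rangle$ be the space $M$ with $x\in\fa_i$ acting as $\sigma_i^{-1}(x)+\ell\chi_i(x)$.
By Lemma \ref{Lem:sections} below, there is a module $T_{i,\ell}(M)\in\mC$ such that
\begin{equation}\label{eq:adjoint}
 \Hom_{\fg[t]}\big(T_{i,\ell}(M),N\big)\cong\Hom_{\fa_i}\big(M\langle i,\ell\rangle,N\big)
\end{equation}
naturally in $M,N\in\mC$. In particular $T_{i,\ell}$ is a right exact functor.

\begin{Lem}\label{Lem:presentation}
 Let $M$ be a highest weight module of weight $\lambda$.
 Then $T_{i,\ell}(M)$ is the quotient of $W(\lambda+\ell\varpi_i)$ by the relations $\sigma_i(\Ann M)m=0$.
 In particular $T_{i,\ell}(\C)\cong W^{i,\ell}$.
\end{Lem}

\begin{proof}
 The module $M\langle i,\ell\rangle$ is generated by $m$ over $\sigma_i(U^-)$, with annihilator $\sigma_i(\Ann M)$.
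 Moreover $\fb[t]$ acts on $m$ as in \eqref{eq:hw}, with the weight $\lambda+\ell\varpi_i$.
 So the right-hand side of \eqref{eq:adjoint} is the space of vectors of $N$ satisfying these relations.
 The stated quotient represents the same functor.
\end{proof}

For the rest of this section and the next, fix $i_1,\ldots,i_p\in I$ and $\ell_1,\ldots,\ell_p\in\Z_{>0}$.
Put $\kappa_k=\ell_k/r_{i_k}$ and $T_k=T_{i_k,\ell_k}$, and choose the numbering so that
\[ \kappa_1\ge\kappa_2\ge\cdots\ge\kappa_p. \]

\begin{Thm}\label{Thm:Main}
 Let $V$ be a centred $\ell$-highest weight module such that $V_\loc$ is $\kappa_p$-bounded, and let $W_k=W_q^{i_k,\ell_k}(a_k)$ be centred.
 Let $X$ be the tensor product of $V,W_1,\ldots,W_p$ in any order, and assume that $X$ is $\ell$-highest weight.\\
 {\normalfont(i)} We have $X_\loc\cong T_1\cdots T_p(V_\loc)$.\\
 {\normalfont(ii)} If $V_\loc$ is graded, then $X_\loc\cong V_\loc*W^{i_1,\ell_1}*\cdots*W^{i_p,\ell_p}$ for all choices of the parameters.
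\end{Thm}

\begin{Thm}\label{Thm:current}
 Let $M$ be a graded $\kappa_p$-bounded highest weight module.
 For all choices of the parameters, $M*W^{i_1,\ell_1}*\cdots*W^{i_p,\ell_p}\cong T_1\cdots T_p(M)$.
\end{Thm}

\begin{Rem}
 (a) For trivial $V$ we recover \cite[Theorem 3.1 (i)]{Na}, since a spectral shift moves any common limit of the $a_k$ to $1$.
 The case of several limit points follows from it as in \cite[Section 3.2]{Na}.\\
 (b) If $V$ has highest weight $\lambda$, every composition factor $V(\mu)$ of $V_\loc$ satisfies
 $\langle h_\theta,\mu\rangle\le\langle h_\theta,\lambda\rangle$.
 So the hypothesis holds if $\ell_k\ge r_{i_k}(\langle h_\theta,\lambda\rangle-1)$ for all $k$.
 In simply-laced types, a module with $\langle h_\theta,\lambda\rangle\le2$ can therefore be combined with arbitrary KR modules.
 This applies to each of the two modules in Theorem C (i).
\end{Rem}

\subsection{Reduction to a dimension estimate}

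The next proposition is proved in Section \ref{Section:dim}.

\begin{Prop}\label{Prop:dim}
 If $M\in\mC$ is $\kappa_p$-bounded, then
 \[ \dim T_1\cdots T_p(M)\le\dim M\cdot\prod_{k=1}^p\dim W^{i_k,\ell_k}. \]
\end{Prop}

Granting it, we only have to construct surjections from $T_1\cdots T_p(M)$ onto the modules in question.

\begin{proof}[Proof of Theorem \ref{Thm:current}]
 Let $z_0,\ldots,z_p$ be the parameters.
 Put $X_{p+1}=\varphi_{z_0}^*M$ and $X_k=X_{k+1}\otimes\varphi_{z_k}^*W^{i_k,\ell_k}$.
 Fix $k$, write $(i,z)=(i_k,z_k)$, and let $x$ and $w$ be the generators of the two factors of $X_k$.

 Let $u\in\Ann(\gr X_{k+1})$ be homogeneous in weight and degree.
 Adding terms of lower degree, we get $\tilde u$ with $\tilde ux=0$.
 The Lie algebra $\sigma_{i,z}(\fn_-[t])$ kills $w$. So by Subsection \ref{Subsection:sym},
 \[ \sigma_{i,z}(\tilde u)(x\otimes w)=\sigma_{i,z}(\tilde u)x\otimes w=0. \]
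 Taking the part of top degree gives $\sigma_i(u)\in\Ann(\gr X_k)$.
 By Lemma \ref{Lem:presentation}, $\gr X_k$ is a quotient of $T_k(\gr X_{k+1})$.
 Since $\gr X_{p+1}\cong M$ and the $T_k$ are right exact, $\gr X_1$ is a quotient of $T_1\cdots T_p(M)$.
 Proposition \ref{Prop:dim} shows that it is the whole module.
\end{proof}

In the quantum case we let the spectral parameters vary.
Put $R=\mA[s_1^{\pm1},\ldots,s_p^{\pm1}]$ and $\fm=(q-1,s_1-1,\ldots,s_p-1)$.
Let $L_0=R\otimes L(V)$ and $L_k=\tau_{s_k}^*(R\otimes L(W_k))$, with $\ell$-highest weight vectors $v$ and $w_k$.

\begin{Lem}\label{Lem:shift}
 Let $x$ be an $\ell$-highest weight vector of a tensor product of some of the $L_j$, and put $i=i_k$.
 There is $b\in1+\fm$ such that, for every weight vector $u\in U_R^-$ with $ux=0$, we have $\sigma_{i,b}(u)(x\otimes w_k)=0$.
\end{Lem}

\begin{proof}
 Write $w=w_k$ and $\ell=\ell_k$.
 Since $(W_k)_\loc\cong W^{i,\ell}$, we have $x^-_{j,0}w=0$ for $j\ne i$, and $x^-_{i,1}w=bx^-_{i,0}w$ for some $b\in1+\fm$.
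 Put $b'=q_i^{-2\ell}b$. For every vector $y$, \eqref{eq:coproduct} gives
 \begin{align*}
  x^-_{j,n}(y\otimes w)&=x^-_{j,n}y\otimes w\qquad(j\ne i),\\
  (x^-_{i,n+1}-bx^-_{i,n})(y\otimes w)&=q_i^{\ell}\,(x^-_{i,n+1}-b'x^-_{i,n})y\otimes w
 \end{align*}
 for $n=0$. It also gives $h_{j,\pm1}(y\otimes w)=(h_{j,\pm1}+\text{const})y\otimes w$ for all $j$.
 Taking commutators, we obtain the two identities for all $n\in\Z$.
 Hence $\sigma_{i,b}(u)(x\otimes w)$ is a multiple of $\sigma_{i,b'}(u)x\otimes w$, which vanishes by Subsection \ref{Subsection:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
 For $1\le k\le p+1$ put
 \[ x_k=v\otimes w_p\otimes\cdots\otimes w_k,\qquad \bM_k=U_Rx_k=U_R^-x_k\subset L_0\otimes L_p\otimes\cdots\otimes L_k. \]
 As $R$ is Noetherian, $\bM_k/\fm\bM_k$ is a finite-dimensional $\bL\fg$-module.
 So $E_k=\varphi_{-1}^*(\bM_k/\fm\bM_k)$ is a highest weight $\fg[t]$-module, and $E_{p+1}=V_\loc$.

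 Let $u\in\Ann E_{k+1}$ be a weight vector, and lift $\varphi_{-1}(u)$ to $u_0\in U_\mA^-$.
 Then $u_0x_{k+1}\in\fm\bM_{k+1}$, so there is $u_1\in\fm U_R^-$ of the same weight with $(u_0-u_1)x_{k+1}=0$.
 By Lemma \ref{Lem:shift}, $\sigma_{i_k,b}(u_0-u_1)x_k=0$. Reducing modulo $\fm$ gives $\sigma_{i_k}(u)\in\Ann E_k$.
 Thus $E_k$ is a quotient of $T_k(E_{k+1})$, and $E_1$ is a quotient of $T_1\cdots T_p(V_\loc)$.

 The annihilator of $x_1$ in $U_R$ can be computed over any field containing $R$.
 The isomorphisms \eqref{eq:R} preserve the one-dimensional highest weight spaces, so this annihilator does not depend on the order of the factors.
 Taking the order of $X$ and setting all $s_k=1$, we obtain a surjection $\bM_1\to L(X)$, and hence a surjection $E_1\to X_\loc$.
 Now (i) follows from Proposition \ref{Prop:dim}, because $\dim X_\loc=\dim V_\loc\cdot\prod_k\dim W^{i_k,\ell_k}$.
 Part (ii) follows from (i) and Theorem \ref{Thm:current}.
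\end{proof}

\section{Proof of Proposition \ref{Prop:dim}}\label{Section:dim}

\subsection{Geometric realization of the functors}

Let $G$ be the simply connected group with Lie algebra $\fg$.
Let $\mG$ be the Kac--Moody group of $\widehat\fg$, enlarged by elements $\dot t_i$ which act on it as $\sigma_i$.
Let $\mB$ be its Iwahori subgroup and $\mP=G[[t]]\times\C^\times$, where the second factor is central.
Each component of $\mG/\mB$ is a copy of the affine flag variety, up to a permutation of the nodes of the affine Dynkin diagram.
So the results of \cite[Chapters VII, VIII]{Ku} on Schubert and Bott--Samelson varieties apply to it.

For a finite-dimensional $\mB$-module or $\mP$-module $M$, let $\mL(M)$ be the vector bundle associated with $M^*$
on $\mG/\mB$ or $\mG/\mP$, or its pull-back. We write $\mL(\nu)$ for $\mL(\C_\nu)$. It is nef when $\nu$ is dominant.
Objects of $\mC$ are regarded as $\mP$-modules on which $\C^\times$ acts trivially.

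Fix $i$ and $\ell$, and put $r=r_i$ and $\kappa=\ell/r$.
Let $O\subset\mG/\mP$ be the $G[[t]]$-orbit of the point $\dot t_i\mP$.
The stabilizer of this point is connected, and its Lie algebra is the completion of $\fa_i$.
The closure $\ol O$ is a Schubert variety, hence normal.
The complement $\ol O\setminus O$ has codimension at least two, since the dimensions of the $G[[t]]$-orbits in one component have the same parity.

Let $\mO(1)$ be the homogeneous line bundle on $O$ with fibre $\C_{-\chi_i}$ at $\dot t_i\mP$.
Comparing fibres at this point, we find that $\mL(\Lambda_0)|_O\cong\mO(r)$, and that $\mL(M)\otimes\mO(\ell)$ has fibre $M\langle i,\ell\rangle^*$.
The bundle $\mO(1)$ is pulled back from a partial flag variety of $G$, and so has a $\mB$-semi-invariant section $\eta$ of weight $-w_0\varpi_i$.
The section $\eta^r$ of $\mL(\Lambda_0)$ extends to a section $\zeta$ on $\ol O$, which has no zeros on the open $\mB$-orbit.

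Let $\pi\colon Z\to\ol O$ be a Bott--Samelson resolution, and let $A$ be the divisor of $\pi^*\zeta$. It is supported on the boundary of $Z$.
As $\mB$-equivariant line bundles,
\begin{equation}\label{eq:A}
 \mO_Z(A)\cong\mL(\Lambda_0)\otimes\C_{\Lambda_0+rw_0\varpi_i}.
\end{equation}
Define the $\mB$-equivariant line bundle
\[ \mE=\mO_Z(\lfloor\kappa A\rfloor)\otimes\C_{-\ell w_0\varpi_i}. \]

\begin{Lem}\label{Lem:sections}
 For $M\in\mC$ there is an isomorphism of $\mB$-modules
 \[ H^0\big(O,\mL(M)\otimes\mO(\ell)\big)\cong H^0\big(Z,\mL(M)\otimes\mE\big). \]
 The dual $T_{i,\ell}(M)$ of the left-hand side belongs to $\mC$ and satisfies \eqref{eq:adjoint}.
\end{Lem}

\begin{proof}
 Write a rational section of $\mL(M)\otimes\mO(\ell)$ as $s\eta^\ell$, where $s$ is a rational section of $\mL(M)$.
 Trivialize $\mL(M)$ and $\mL(\Lambda_0)$ on an open set $\Omega\subset\ol O$, and let $s_a$ be the components of $s$.
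 The section is regular on $\Omega\cap O$ if and only if all the functions $s_a^r\zeta^\ell$ are.
 By normality and the codimension estimate, this holds if and only if they are regular on $\Omega$, or equivalently on $\pi^{-1}(\Omega)$.
 The last condition says that $\mathrm{div}(s_a)+\lfloor\kappa A\rfloor\ge0$ on $\pi^{-1}(\Omega)$.
 This proves the isomorphism, the twist in $\mE$ being the weight of $\eta^\ell$.
 In particular the left-hand side is finite-dimensional, and \eqref{eq:adjoint} is Frobenius reciprocity.
\end{proof}

The next lemma is a geometric form of an observation of Fourier and Littelmann \cite{FoL1}.

\begin{Lem}\label{Lem:Euler}
 For $M\in\mC$ we have $\chi(Z,\mL(M)\otimes\mE)=\dim M\cdot\chi(Z,\mE)$.
\end{Lem}

\begin{proof}
 The class of $\mL(M)$ in the Grothendieck group of $Z$ depends only on the character of $M$.
 This character has level zero and is invariant under the finite Weyl group, so it is invariant under the extended affine Weyl group.
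 It is therefore the restriction of a virtual character of each minimal parabolic subgroup.
 Let $Z\to Z'$ be the $\mathbb P^1$-bundle which forgets the last letter of the word defining $Z$.
 Then $[\mL(M)]$ is the pull-back of the class attached to the same character on $Z'$.
 Repeating the argument, we reach a point. Hence $[\mL(M)]=\dim M\cdot[\mO_Z]$.
\end{proof}

\subsection{A vanishing theorem}

Since $T_1\cdots T_p$ is right exact, it suffices to prove Proposition \ref{Prop:dim} for the subquotients of a filtration.
So there are two cases. In each we define a Bott--Samelson variety $Y_{p+1}$, an equivariant line bundle $\mF_{p+1}$ on it,
a number $\kappa_{p+1}\le\kappa_p$, and a rational weight $\Lambda$ such that $\Lambda+\widehat\rho$ is dominant.
\begin{itemize}
 \item[(a)] $M=U(\widehat\fb)v_{w\Lambda}$ is a Demazure module of level $\kappa_{p+1}\le\kappa_p$.
  Take the Bott--Samelson variety of a reduced word for $w$, and $\mF_{p+1}=\mL(\Lambda)\otimes\C_{\kappa_{p+1}\Lambda_0}$.
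 \item[(b)] $M=V(\mu)$ with $\langle h_\theta,\mu\rangle\le\kappa_p+1$.
  Take the Bott--Samelson variety of a reduced word for $w_0$, and $\mF_{p+1}=\mL(\mu)$. Put $\kappa_{p+1}=\kappa_p$ and $\Lambda=\mu+\kappa_p\Lambda_0$.
\end{itemize}
In both cases $H^0(Y_{p+1},\mF_{p+1})\cong M^*$ as $\mB$-modules, and the higher cohomology vanishes \cite[Chapter VIII]{Ku}.

Let $Z_k$, $A_k$, $\mE_k$ be the objects $Z$, $A$, $\mE$ attached to $(i_k,\ell_k)$.
Using the natural $\mB$-torsor on $Z_k$, define inductively the twisted products
\[ Y_k=Z_k\,\wti\times\,Y_{k+1},\qquad \mF_k=\mE_k\,\wti\boxtimes\,\mF_{k+1}. \]
Thus $Y_k$ is the Bott--Samelson variety of the concatenated word, and $Y_k\to Z_k$ is a locally trivial fibration with fibre $Y_{k+1}$.

\begin{Lem}\label{Lem:vanishing}
 We have $H^n(Y_k,\mF_k)=0$ for all $n>0$ and $1\le k\le p$.
\end{Lem}

\begin{proof}
 We use the Kawamata--Viehweg theorem in a way that is standard for Schubert varieties (compare \cite{AS}).
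 Put $Y=Y_k$. For $k\le j\le p+1$, let $\mL_j(\nu)\in\mathrm{Pic}(Y)\otimes\Q$ be the pull-back of $\mL(\nu)$ under the map $Y\to\mG/\mB$
 which multiplies the blocks numbered $k,\ldots,j$. Put $\mL_{k-1}(\nu)=0$.
 Twisting an equivariant bundle on the $j$-th block by $\C_{-\nu}$ adds $\mL_{j-1}(\nu)$ to its class on $Y$.

 Let $\{\cdot\}$ denote the fractional part of a $\Q$-divisor.
 By \eqref{eq:A} and the equality $\kappa_jr_{i_j}=\ell_j$, the bundle $\mE_j$ contributes to $\mF_k$ the class
 \[ \kappa_j\big(\mL_j(\Lambda_0)-\mL_{j-1}(\Lambda_0)\big)-\{\kappa_jA_j\}. \]
 The bundle $\mF_{p+1}$ contributes $\mL_{p+1}(\Lambda)-\kappa_{p+1}\mL_p(\Lambda_0)$.
 In case (b) this holds because $\mL_{p+1}(\Lambda_0)=\mL_p(\Lambda_0)$.

 The boundary $\partial Y$ is a simple normal crossing divisor, and $K_Y=-\partial Y-\mL_{p+1}(\widehat\rho)$ by \cite[Section 8.1]{Ku}.
 Adding up, we get $\mF_k-K_Y=H+\partial Y-D$, where
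 \[ H=\sum_{j=k}^p(\kappa_j-\kappa_{j+1})\mL_j(\Lambda_0)+\mL_{p+1}(\Lambda+\widehat\rho),\qquad D=\sum_{j=k}^p\{\kappa_jA_j\}. \]
 The class $H$ is nef. The divisor $D$ is supported on $\partial Y$, with coefficients in $[0,1)$.

 The variety $Y$ is a tower of $\mathbb P^1$-bundles, and the components of $\partial Y$ are pulled back from sections of these bundles.
 By induction on the tower, some combination $B$ of the components with positive coefficients is ample.
 For small rational $\varepsilon>0$, the class $H+\varepsilon B$ is ample and $\partial Y-D-\varepsilon B$ has coefficients in $(0,1)$.
 So $\mF_k-K_Y$ is the sum of an ample $\Q$-divisor and a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$.
 The lemma follows from the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:dim}]
 Put $M_{p+1}=M$ and $M_k=T_k(M_{k+1})$.
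 Suppose that $H^0(Y_{k+1},\mF_{k+1})\cong M_{k+1}^*$, which is true for $k=p$.
 As $\mF_{k+1}$ has no higher cohomology, the Leray spectral sequence gives
 \[ H^n(Y_k,\mF_k)\cong H^n\big(Z_k,\mL(M_{k+1})\otimes\mE_k\big)\quad\text{for all }n. \]
 Hence $H^0(Y_k,\mF_k)\cong M_k^*$ by Lemma \ref{Lem:sections}, and the induction continues.
 Lemmas \ref{Lem:Euler} and \ref{Lem:vanishing} give
 \[ \dim M_k=\dim M_{k+1}\cdot\chi(Z_k,\mE_k). \]
 The same formula, applied to the single functor $T_k$ and the trivial module, shows that
 $\chi(Z_k,\mE_k)=\dim T_k(\C)=\dim W^{i_k,\ell_k}$. The proposition follows.
\end{proof}

\section{Dependence on the spectral parameters}\label{Section:spectral}

In this section $\fg$ is simply-laced and $q_i=q$ for all $i$.

\begin{Thm}\label{Thm:spectral}
 Let $\fg=\fsl_3$ or let $\fg$ be of type $D_4$.
 There are simple centred modules $V,V'$ such that, for all $n\in\Z$ outside a finite set, the modules $V\otimes\tau_{q^n}^*V'$ are simple
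 and their limits are pairwise non-isomorphic.
 For $\fsl_3$ one can take $V_\loc\cong V'_\loc\cong V(\theta)$. For $D_4$ one can take $V'$ to be a KR module.
\end{Thm}

\subsection{An invariant of the limit}

We use $q$-characters \cite{FR,FM}, and write $Y_{j,s}$ and $A_{j,s}$ for $Y_{j,q^s}$ and $A_{j,q^s}$. Thus
$A_{j,s}=Y_{j,s-1}Y_{j,s+1}\prod_{c_{ij}=-1}Y_{i,s}^{-1}$.
Let $F_j[s]$ be the fundamental module with highest monomial $Y_{j,s-1}$. Then
\begin{equation}\label{eq:qchar}
 \chi_q(F_j[s])=Y_{j,s-1}\Big(1+A_{j,s}^{-1}+\sum_{c_{ij}=-1}A_{j,s}^{-1}A_{i,s+1}^{-1}+\cdots\Big),
\end{equation}
where the omitted terms contain at least three factors $A^{-1}$.

Let $\bW$ be an $\ell$-highest weight tensor product of modules $F_j[s]$ with $s\in\Z$, of highest weight $\lambda$.
Let $X$ be its simple quotient and $N$ the kernel of $\bW\to X$.
A monomial of weight $\lambda-\gamma$ in $\chi_q(\bW)$ is the product of the highest monomial and some $\prod_{j,n}A_{j,s_{j,n}}^{-1}$.
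On the corresponding generalized eigenspace, the eigenvalue of $g\in S_\gamma$ is its value at $y_{j,n}=q^{s_{j,n}}$.
We attach to the monomial the point $y_{j,n}=s_{j,n}$ of $\mathrm{Spec}\,S_\gamma$.

For a finite set $\Sigma$ of such points, let $I(\Sigma)\subset S_\gamma$ be its ideal.
Let $\gr I(\Sigma)$ be the ideal spanned by the top-degree forms of its elements, as in the method of Garsia and Procesi \cite{GP}.

\begin{Lem}\label{Lem:invariant}
 Assume that the monomials of weight $\lambda-\gamma$ in $\chi_q(N)$ have multiplicity one, and let $\Sigma$ be the set of their points.
 Then $\gr I(\Sigma)$ is determined by the isomorphism class of $X_\loc$.
\end{Lem}

\begin{proof}
 By \cite{FoL2}, $\bW_\loc\cong W(\lambda)$, and $W(\lambda)$ is a Demazure module of level one.
 The isomorphism class of $X_\loc$ determines the kernel of $W(\lambda)\to X_\loc$. Let $\ol N$ be the part of weight $\lambda-\gamma$ of this kernel.
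 It is the reduction of the lattice $N_\mA=L(\bW)\cap N_{\lambda-\gamma}$, and has dimension $|\Sigma|$.
 Let $\mathcal J$ be the ideal of all $g\in S_\gamma$ such that $g(\log(1+y))$ kills $\ol N$.
 This makes sense because elements of $S_\gamma$ without constant term act nilpotently on $W(\lambda)_{\lambda-\gamma}$.
 We show that $\mathcal J=\gr I(\Sigma)$.

 Let $g\in I(\Sigma)$ have degree $d$ and top-degree form $g_d$, and put $\hbar=\log q$.
 Then $\hbar^dg(\hbar^{-1}\log y)$ is a symmetric power series in the $y_{j,n}-1$ over $\C[[q-1]]$.
 It acts on the $(q-1)$-adic completion of $N_\mA$.
 This action is zero, since $N_{\lambda-\gamma}$ has a basis of eigenvectors and $g$ vanishes on $\Sigma$.
 Reducing modulo $q-1$ and applying $\varphi_{-1}^*$ gives $g_d\in\mathcal J$.

 Thus $\gr I(\Sigma)\subset\mathcal J$, and $\gr I(\Sigma)$ has codimension $|\Sigma|$.
 By \cite{FK}, each $\fh$-weight space of a simple integrable highest weight module of level one is an irreducible Fock space
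 for the Heisenberg subalgebra. So the vectors of $\ol N$ killed by $t\fh[t]$ span at most a line.
 This means that the dual of $\ol N$ is a cyclic $S_\gamma$-module.
 Hence $\mathcal J$ has codimension $\dim\ol N=|\Sigma|$, and the two ideals coincide.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:spectral} for $\fsl_3$}

The modules $F_1[0]$ and $F_2[3]$ are dual to each other.
Their tensor product has two composition factors: an $8$-dimensional module $V$, and the trivial module,
whose monomial is the highest one multiplied by $A_{1,0}^{-1}A_{2,1}^{-1}$.
Exchanging the two nodes gives an $8$-dimensional factor $V'$ of $F_2[0]\otimes F_1[3]$. Both modules have limit $V(\theta)$.

For large $|n|$ the module $X=V\otimes\tau_{q^n}^*V'$ is simple.
It is the simple quotient of a suitably ordered tensor product $\bW$ of $F_1[0]$, $F_2[3]$, $F_2[n]$ and $F_1[n+3]$.
For $\gamma=\alpha_1+\alpha_2$ we have $S_\gamma=\C[y_1,y_2]$ and
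\[ \Sigma=\{(0,1),\ (n+1,n)\}. \]
The part of degree one of $\gr I(\Sigma)$ is spanned by $(n-1)y_1-(n+1)y_2$, and so determines $n$.
The assertion follows from Lemma \ref{Lem:invariant}. \qed

\subsection{Proof of Theorem \ref{Thm:spectral} for $D_4$}\label{Subsection:D4}

Let $2$ be the trivalent node, $J=\{1,3,4\}$, and let $c\mapsto c'\mapsto c''$ be a cyclic permutation of $J$.
For $c\in J$ and $p\in\Z$, let $V_c[p]$ be the simple module with the same highest monomial as $F_{c'}[p-1]\otimes F_{c''}[p+3]$.
Over $U_q(\fg)$ this tensor product has two constituents, of highest weights $\varpi_{c'}+\varpi_{c''}$ and $\varpi_c$.
It is reducible, because on the subdiagram $\{c',2,c''\}$ of type $A_3$ the two factors give mutually dual modules.
Therefore $V_c[p]_\loc\cong V(\varpi_{c'}+\varpi_{c''})$ and
\[ \chi_q(F_{c'}[p-1])\,\chi_q(F_{c''}[p+3])=\chi_q(V_c[p])+\chi_q(F_c[p+1]). \]
The highest monomial $Y_{c,p}$ of the last term is that of the product multiplied by $A_{c',p-1}^{-1}A_{2,p}^{-1}A_{c'',p+1}^{-1}$.

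Fix integers $p_1,p_3,p_4$ far apart, so that $V=\bigotimes_{c\in J}V_c[p_c]$ is simple, and put $V'=F_2[0]$.
For large $|n|$ the module $X=V\otimes F_2[n]$ is simple, and is a quotient of a tensor product $\bW$ of seven fundamental modules.
Take $\gamma=\theta=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$.
The elements of $S_\theta$ of degree at most one are the affine functions of $y_1,y_3,y_4$ and $e=y_{2,1}+y_{2,2}$.

We compute the set $\Sigma=\Sigma(n)$.
A monomial of weight $\lambda-\theta$ in $\chi_q(N)$ comes from replacing exactly one factor $V_c[p_c]$ of $X$ by $F_c[p_c+1]$.
The remaining weight $\alpha_2+\alpha_c$ is supplied by $F_2[n]$ and the three modules $F_c[s]$ with $s\in\{p_c+1,\,p_{c'}+3,\,p_{c''}-1\}$.
By \eqref{eq:qchar}, $\Sigma$ is the disjoint union of three sets $\Sigma_c$ of seven points, all of multiplicity one. On $\Sigma_c$ we have
\[ y_{c'}=p_c-1,\qquad y_{c''}=p_c+1,\qquad e=p_c+x, \]
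where $(x,y_c)$ is $(n,n+1)$, or is $(n,s)$ or $(s+1,s)$ for one of the three values of $s$.
These seven pairs are not collinear, and they satisfy $(x-n)(x-y_c-1)=0$.

The polynomial
\[ \pi_c=\frac{(y_{c'}-p_{c''}-1)(y_{c''}-p_{c'}+1)}{(p_c-p_{c''}-2)(p_c-p_{c'}+2)} \]
equals $1$ on $\Sigma_c$ and $0$ on the other two sets. Put
\[ g_n=(e-n)(e-y_1-y_3-y_4-1)+p_1y_1+p_3y_3+p_4y_4. \]
On $\Sigma_c$ the first product equals $\big((x-n)+p_c\big)\big((x-y_c-1)-p_c\big)=p_c(n-y_c-1)-p_c^2$.
So $g_n$ takes on $\Sigma_c$ the constant value $np_c+b_c$, where $b_c$ does not depend on $n$. Therefore
\[ g_n-\sum_{c\in J}(np_c+b_c)\pi_c\in I(\Sigma(n)). \]
The quadratic part of this polynomial has the form $\Gamma-n\Pi$, where $\Gamma$ does not depend on $n$
and $\Pi$ is the quadratic part of $\sum_cp_c\pi_c$.

Suppose that two different large values of $n$ give the same ideal $\gr I(\Sigma(n))$. Then this ideal contains $\Pi$.
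So $\sum_cp_c\pi_c$ agrees on $\Sigma(n)$ with an affine function of $e,y_1,y_3,y_4$.
That function is constant on each $\Sigma_c$. As the pairs $(x,y_c)$ are not collinear, it involves neither $e$ nor $y_c$.
Hence it is constant, which is impossible since its values $p_1,p_3,p_4$ are distinct.
Lemma \ref{Lem:invariant} completes the proof. \qed

\section{Dependence on the fusion parameters}\label{Section:FL}

Let $\fg$ be of type $D_4$, and keep the notation $J$, $c'$, $c''$ of Subsection \ref{Subsection:D4}.
Put $U_c=V(\varpi_{c'}+\varpi_{c''})$ for $c\in J$, and let $U$ be either $V(\varpi_2)$ or $W^{2,1}$.
With the second choice, all four modules are graded limits of simple $U_q$-modules.

\begin{Thm}\label{Thm:FL}
 {\normalfont(i)} Two choices of parameters give isomorphic fusion products $U*U_1*U_3*U_4$ only if they differ by an affine transformation.\\
 {\normalfont(ii)} The graded character of $U*U*U_1*U_1*U_3*U_3*U_4*U_4$ depends on the parameters.
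\end{Thm}

\begin{Rem}
 A fusion product of two modules does not depend on the parameters. So (i) disproves associativity as well.
 The weight spaces of a fusion product which are reached through a Dynkin subdiagram form the fusion product for that subdiagram.
 Hence the Feigin--Loktev conjecture fails for simple modules in all types $D_n$ ($n\ge4$) and $E_n$.
\end{Rem}

\subsection{Description of a weight space}

Let $d\in\{1,2\}$. Place $d$ copies of $U$ at the roots $w_1,\ldots,w_d$ of a monic polynomial $P$,
and $d$ copies of $U_c$ at the roots of a monic polynomial $Q_c$, all $4d$ points being distinct. Put $Q=Q_1Q_3Q_4$.
Let $M$ be the resulting tensor product and $\lambda$ its highest weight. We compute the filtration on $M_{\lambda-\theta}$.

For $B\subset J$ put $\beta_B=\alpha_2+\sum_{c\in B}\alpha_c$ and $f_{2B}=\big(\prod_{c\in B}\ad f_c\big)f_2$.
The positive roots are the $\alpha_c$ ($c\in J$), the $\beta_B$, and $\theta$.
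Let $\fu$ be the ideal of $\fn_-$ spanned by the $f_{2B}$ and $f_\theta$.

The generator $m$ of a factor of highest weight $\mu$ placed at $z$ is killed by the Lie algebra
\[ \fl=\bigoplus_{\alpha>0}f_\alpha\otimes(t-z)^{n(\alpha)}\C[t]. \]
Here $n(\alpha)=\min\{1,\langle h_\alpha,\mu\rangle\}$, except that $n(\theta)=2$ for $W^{2,1}$. So the factor is a quotient of $U^-/U^-\fl$.
We need this quotient map only in the weights $\mu-\gamma$ with $\theta-\gamma\in Q^+$.
Recall that $V(\mu)$ is defined over $\fn_-$ by the relations $f_j^{\langle h_j,\mu\rangle+1}m=0$.
Hence in these weights the map is injective for $U_c$, while for $V(\varpi_2)$ its kernel has the basis
\[ \rho_A=\Big(\prod_{c\in A}f_c\Big)f_2^2m=\sum_{B\subset A}f_{2B}\,f_{2(A\setminus B)}\,m\qquad(A\subset J). \]
The kernel for $W^{2,1}$ has the same basis.
Indeed, $W^{2,1}\cong V(\varpi_2)\oplus V(0)$ as a $\fg$-module \cite{Ch1}, and the only additional basis vector of $U^-/U^-\fl$ in these weights
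is $(f_\theta\otimes(t-z))m$, which accounts for $V(0)$.

Let $\wti M$ be the tensor product of the modules $U^-/U^-\fl$, with generator $v$, and let $\mK$ be the kernel of $\wti M\to M$.
By the Chinese remainder theorem, $\wti M$ is the quotient of $U^-$ by the left ideal generated by all $f_\alpha\otimes P_\alpha\C[t]$, where
\begin{gather*}
 P_{\alpha_c}=Q_{c'}Q_{c''},\qquad P_{\beta_\emptyset}=P,\qquad P_{\beta_{\{c\}}}=PQ_{c'}Q_{c''},\\
 P_{\beta_B}=PQ\quad(|B|\ge2),\qquad P_\theta=PQ\ \text{ or }\ P^2Q.
\end{gather*}
By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in the $f_\alpha\otimes t^j$ with $j<\deg P_\alpha$, applied to $v$, form a basis of $\wti M$.
Those of degree at most $n$ span the filtered piece $F_n\wti M$.
We choose the order so that the factors $f_c\otimes t^j$ ($c\in J$) stand on the left.

For $A\subset J$, let $N_A$ be the part of $U(\fu[t])v$ of weight $\lambda-2\alpha_2-\sum_{c\in A}\alpha_c$.
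Let $\rho_{A,k}\in\wti M$ be the pure tensor with $\rho_A$ in the factor at $w_k$ and the generators elsewhere.
Since $U(\fu[t])v$ is the tensor product of the corresponding subspaces of the factors, $\rho_{A,k}$ lies in $N_A$.
Let $\mK_A\subset N_A$ be the span of the $d$ independent vectors $\rho_{A,k}$.

\begin{Lem}\label{Lem:decomposition}
 As a filtered space, $M_{\lambda-\theta}$ is the direct sum of the spaces $N_A/\mK_A$ with filtration shifted by $\sum_cj_c$.
 The sum runs over $A\subset J$ and the tuples $(j_c)_{c\in J\setminus A}$ with $0\le j_c<2d$.
\end{Lem}

\begin{proof}
 Put $f^{(j)}=\prod_{c\in J\setminus A}(f_c\otimes t^{j_c})$.
 Our basis gives a decomposition of filtered spaces $\wti M_{\lambda-\theta}=\bigoplus_{A,j}f^{(j)}N_A$.
 The submodule $\mK$ contains $\bigoplus_{A,j}f^{(j)}\mK_A$, which has dimension $\sum_Ad(2d)^{3-|A|}$.

 On the other hand, $\mK_{\lambda-\theta}$ is spanned by the following pure tensors.
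 Take $\rho_A$ in one of the $d$ copies of $U$, and for each $c\in J\setminus A$ apply $f_c$ to one of the $2d$ factors whose generator it does not kill.
 There are $\sum_Ad(2d)^{3-|A|}$ such tensors. Hence $\mK_{\lambda-\theta}=\bigoplus_{A,j}f^{(j)}\mK_A$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:FL}}

We compute the leading term of $\rho_{J,k}$. For $B\subset J$ put
\[ g_B(t)=\frac{P_{\beta_B}(t)}{(t-w_k)\,P_{\beta_B}'(w_k)}. \]
Then $g_B(w_k)=1$, and $f_{2B}\otimes g_B$ kills the generators of all factors except the one at $w_k$. Therefore
\[ \rho_{J,k}\equiv\sum_{B\subset J}(f_{2B}\otimes g_B)(f_{2(J\setminus B)}\otimes g_{J\setminus B})\,v\pmod{(f_\theta\otimes\C[t])v}. \]
The error term occurs only for $U=W^{2,1}$, and comes from the derivatives of the $g_B$ at $w_k$.

The space $(f_\theta\otimes\C[t])v$ lies in $F_{5d-1}$, and the terms with $B=\emptyset$ or $B=J$ lie in $F_{5d-2}$.
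The other six terms have degree $D=7d-2>5d-1$.
Reading off their leading coefficients, and using that commutators in $\fu$ are multiples of $f_\theta$, we obtain
\begin{equation}\label{eq:leading}
 \rho_{J,k}\equiv\frac{2}{P'(w_k)^2Q(w_k)^2}\sum_{c\in J}Q_c(w_k)\,X_cv\pmod{F_{D-1}N_J},
\end{equation}
where
\[ X_c=(f_{2\{c\}}\otimes t^{3d-1})(f_{2\{c',c''\}}\otimes t^{4d-1}). \]
The three vectors $X_cv$ are linearly independent modulo $F_{D-1}N_J$, by the description of our basis.

(i) Let $d=1$, $P=t-w$ and $Q_c=t-z_c$.
By Lemma \ref{Lem:decomposition}, an element $\sum_c\xi_cX_c$ belongs to $\Ann(\gr M)$ if and only if $\sum_c\xi_cX_cv\in\mK_J+F_{D-1}N_J$.
By \eqref{eq:leading}, this happens exactly when $(\xi_c)$ is proportional to $(w-z_c)$.
So the isomorphism class of $\gr M$ determines the point
\[ (w-z_1:w-z_3:w-z_4)\in\mathbb P^2, \]
and hence the parameters up to an affine transformation.

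(ii) Let $d=2$. In our basis, each $\mK_A$ is a two-dimensional subspace of a fixed filtered space, and it varies algebraically with the parameters.
So each number $\dim(\mK_A\cap F_n)$ takes its minimal value for generic parameters.

By \eqref{eq:leading}, $\mK_J\cap F_{D-1}\ne0$ if and only if the vectors $(Q_c(w_1))_{c\in J}$ and $(Q_c(w_2))_{c\in J}$ are proportional.
This is not so for generic parameters, but it is so for
\[ P=t^2-1,\qquad Q_1=t^2-4,\qquad Q_3=t^2-9,\qquad Q_4=t^2-16. \]
By Lemma \ref{Lem:decomposition}, $\dim F_{D-1}M_{\lambda-\theta}$ is strictly smaller for these parameters than for generic ones.
Hence the two graded characters differ. \qed

\end{document}
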